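# Uniqueness and weak–strong uniqueness of α-SQG patches at scale-invariant regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study patch solutions of the α-SQG equation for all $0<\alpha<1$, where $\alpha=\frac12$ is SQG. We prove that Eulerian patch solutions are unique in the class $L^2_tC^{1,\alpha}$. The best previous classes were $C^{1,4\alpha+}$ for $\alpha<\frac14$, $W^{2,\frac1{1-2\alpha}+}$ for $\alpha<\frac12$, $H^2$ for $\alpha\le\frac12$, and $H^3$ for $\alpha>\frac12$. We also prove that a patch of class $L^1_tC^{1,2\alpha}$ is unique, and Hölder stable in $L^1$, among all weak solutions with values in $[0,1]$. The competing solution need not be a patch and needs no regularity.

## 1. Introduction

Let $0<\alpha<1$ and $x^\perp=(-x_2,x_1)$. The α-SQG equation is the case $\nu=0$ of

$$
\partial_t\theta+v\cdot\nabla\theta+\nu(-\Delta)^\kappa\theta=0,\qquad v(x)=\int_{\mathbb R^2}\frac{(x-x')^\perp}{|x-x'|^{2+2\alpha}}\,\theta(x')\,dx'. \tag{1.1}
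$$

Here $\kappa\in(0,1]$ is fixed. A viscosity $\nu>0$ will be allowed only for the competing solution in Theorem B. A patch is a solution of the form $\theta=\mathbf 1_{\Omega_t}$.

### 1.1 Previous results

The known uniqueness classes for bounded patches are the following. All require bounds uniform in time, for both solutions.

| Reference | Range | Boundary regularity |
|---|---|---|
| Gancedo [G] (contour equation); Kiselev–Yao–Zlatoš [KYZ] | $\alpha<\frac12$ | $H^3$ |
| Córdoba–Córdoba–Gancedo [CCG] | $\alpha=\frac12$ | $C^{2,\delta}$ |
| Gancedo–Patel [GP] | $\frac12<\alpha<1$ | $H^3$ |
| Gancedo–Nguyen–Patel [GNP] | $\alpha=\frac12$ | $H^s$, $s>2$ |
| Luo [L] | $\alpha<\frac12$ | $W^{2,p}$, $p>\frac1{1-2\alpha}$ |
| Luo [L] | $\alpha<\frac14$ | $C^{1,\beta}$, $\beta>4\alpha$ |
| Jeon–Zlatoš [JZ] (touching patches allowed) | $\alpha\le\frac16$ | $H^2$ |
| Chen–Sun [CS] | $\alpha\le\frac12$ | $H^2$ |

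For the related equation of an unbounded graph front, Ai and Avadanei [AA] proved well-posedness in $\dot H^{s_0}\cap\dot H^s$ with $s_0<\frac32$ and $s\ge\frac32+\alpha$ (with $s>2$ for SQG).

### 1.2 Definitions

For a test function $\varphi$ define the symmetric kernel

$$
H_\varphi(x,x')=\frac{(x-x')^\perp\cdot(\nabla\varphi(x)-\nabla\varphi(x'))}{|x-x'|^{2+2\alpha}} .
$$

It satisfies $|H_\varphi|\le\|\nabla^2\varphi\|_\infty|x-x'|^{-2\alpha}$.

A **weak solution** is a bounded map $\theta:[0,T]\to L^1\cap L^\infty(\mathbb R^2)$, weak-$*$ continuous into $L^\infty$, such that for all $t_1<t_2$ and all $\varphi\in C_c^\infty(\mathbb R^2\times[0,T])$,

$$
\int\theta\varphi\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big[\int\theta\,\big(\varphi_t-\nu(-\Delta)^\kappa\varphi\big)\,dx+\frac12\iint H_\varphi\,\theta(x)\theta(x')\,dx\,dx'\Big]dt. \tag{1.2}
$$

For $\alpha\le\frac12$ the last term equals $\int\theta\,v\cdot\nabla\varphi$, because the Biot–Savart kernel is odd. So this is the usual notion. Weak continuity only selects a representative. It is part of the definition in [CS] and is implicit in [L], since otherwise $\Omega_t$ could be changed on a null set of times.

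Testing with expanding cutoffs shows that $\int\theta$ is conserved. By density, (1.2) therefore holds whenever $\varphi$ is a constant plus a compactly supported $C^1_tC^2_x$ function.

A **patch solution** is a family of bounded Jordan domains $\Omega_t$ such that $\mathbf 1_{\Omega_t}$ is a weak solution with $\nu=0$, and $\partial\Omega_t$ is a $C^1$ curve depending continuously on $t$. Continuity means that for each $t_0$ there are regular parametrizations $\Gamma_t$ of $\partial\Omega_t$ with $\Gamma_t\to\Gamma_{t_0}$ in $C^1$ as $t\to t_0$. No Lagrangian flow or contour equation is assumed. In Section 6 we show that this continuity is automatic for the solutions considered in [L] and [CS].

As in [L], $\|\Omega\|_{C^{1,\beta}}$ is the norm of an arc-length parametrization of $\partial\Omega$. For $1<\beta<2$, the symbol $C^{1,\beta}$ means $C^{2,\beta-1}$.

### 1.3 Results

**Theorem A (uniqueness).** *Let $0<\alpha<1$. Let $\Omega^0_t,\Omega^1_t$ be patch solutions on $[0,T]$ with $\Omega^0_0=\Omega^1_0$ and*

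$$
\int_0^T\|\Omega^i_t\|_{C^{1,\alpha}}^2\,dt<\infty,\qquad i=0,1 .
$$

*Then $\Omega^0_t=\Omega^1_t$ for all $t\in[0,T]$.*

**Theorem B (weak–strong uniqueness and stability).** *Let $0<\alpha<1$, and let $\Omega_t$ be a patch solution on $[0,T]$ with*

$$
\int_0^T\|\Omega_t\|_{C^{1,2\alpha}}\,dt<\infty .
$$

*There are $C,c>0$, depending only on $\alpha$, $\kappa$ and this solution, with the following property. Let $\theta$ be a weak solution with viscosity $\nu\in[0,1]$ such that $0\le\theta\le1$ and $\|\theta(0)-\mathbf 1_{\Omega_0}\|_{L^1}\le1$. Then*

$$
\sup_{0\le t\le T}\|\theta(t)-\mathbf 1_{\Omega_t}\|_{L^1}\le C\big(\|\theta(0)-\mathbf 1_{\Omega_0}\|_{L^1}+\nu\big)^c .
$$

*In particular, $\mathbf 1_{\Omega_t}$ is the only weak solution of α-SQG with datum $\mathbf 1_{\Omega_0}$ and values in $[0,1]$.*

These theorems go beyond the known results in three ways.

1. Theorem A replaces Luo's condition $\beta>4\alpha$ by $\beta\ge\alpha$, and the condition $p>\frac1{1-2\alpha}$ by $p\ge\frac1{1-\alpha}$. It does so for every $\alpha<1$.
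2. Since $H^{3/2+\alpha}\subset C^{1,\alpha}$, Theorem A strictly contains the $H^2$ uniqueness theorems of [CS]. This includes SQG, where our class is $L^2_tC^{1,1/2}$. For $\alpha>\frac12$ it lowers $H^3$ to $C^{1,\alpha}$.
3. Every result in the table compares two regular patches. Theorem B compares one regular patch with an arbitrary weak solution obeying the maximum principle. Its hypothesis is weaker than those of both theorems of [L], and for SQG it is $L^1_tC^{1,1}$. It also shows that smoothed fronts and viscous solutions converge to the patch at an algebraic rate.

Both hypotheses are scale invariant: their homogeneous parts are unchanged by the symmetry $\Omega_t\mapsto\lambda^{-1}\Omega_{\lambda^{2\alpha}t}$. We do not claim that they are optimal. We do not treat touching patches or the half-plane.

### 1.4 Method and credits

We write the boundary as a graph in area-preserving coordinates and mollify it at scale $\varepsilon$. We then prove a Gronwall inequality with a loss of $\log(1/\varepsilon)$, in the spirit of Yudovich [Y]. The mollification error is handled by the quadratic commutator estimate of [CET, CDS].

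For Theorem A we measure the normal displacement in $L^2$. The linearized estimate uses a quadratic cancellation between chords and tangents that is familiar from contour dynamics [G, CS]. We add the energies based at the two solutions, so that the cubic errors cancel. The remaining quartic errors are controlled by a pointwise interpolation inequality of the type in [MS]. The exponent $\alpha$ agrees with the balanced energy estimates of [AA], which are proved by paradifferential normal forms.

For Theorem B we use the $L^1$ distance weighted by the distance to the boundary. Such functionals appear in the stability of the circular Euler patch [WP, SV] and in weak–strong uniqueness for fluid interfaces [FH]. The symmetrization in (1.2) is the one used for the Euler equation in [S].

**Notation.** We put $\mathbb T=\mathbb R/2\mathbb Z$ and write $[\cdot]_\beta$ for the Hölder seminorm. A prime always denotes evaluation at $s'$ or $x'$, never a derivative. We use the following standard Hölder estimates (see [H, Appendix A]).

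* **(H1)** $\|U\|_{C^{\beta_1}}\lesssim\|U\|_\infty^{1-\beta_1/\beta}\|U\|_{C^\beta}^{\beta_1/\beta}$ for $0<\beta_1<\beta$.
* **(H2)** $\|F(U)\|_{C^\beta}\lesssim1+\|U\|_{C^\beta}$ if $F$ is smooth and $\|U\|_\infty\lesssim1$.
* **(H3)** $\|U_1\circ U_2\|_{C^\beta}\lesssim1+\|U_1\|_{C^\beta}+\|U_2\|_{C^\beta}$ if $\beta\ge1$ and $\|U_i\|_{C^1}\lesssim1$.

## 2. Patches as graphs

**Lemma 2.1.** *Let $\Omega$ be a bounded $C^1$ Jordan domain. There is a smooth embedding $X:\mathbb T\times[-2r_0,2r_0]\to\mathbb R^2$, with $\det(X_s,X_r)=1$ and $r$ increasing outward, such that $\partial\Omega=\{X(s,f(s))\}$ for some $f\in C^1(\mathbb T)$ with $|f|<r_0$.*

*Proof.* Parametrize $\partial\Omega$ clockwise by $\Gamma$, and choose a smooth $V:\mathbb T\to\mathbb R^2$ with $\Gamma_s^\perp\cdot V>0$. Then $(s,u)\mapsto\Gamma(s)+uV(s)$ is a $C^1$ embedding of a closed annulus, with positive Jacobian.

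Replace $\Gamma$ by a smooth curve that is close to it in $C^1$. We obtain a smooth embedding $\tilde X$ of the same annulus, in which $\partial\Omega$ is a $C^1$ graph of arbitrarily small height. Finally replace $u$ by $r=\int_0^u\det D\tilde X(s,u_1)\,du_1$. The range of $r$ contains an interval around $0$ that does not depend on the approximation. ∎

Fix such a chart and a number $M$ larger than the slope of this graph. Call $f\in C^1(\mathbb T)$ **admissible** if $|f|<r_0$ and $|f_s|<M$. Admissible functions form an open convex set. Implicit constants may depend on $\alpha$, $X$ and $M$.

For admissible $f$, let $\Omega[f]$ be the domain enclosed by $z(s)=X(s,f(s))$, and set

$$
e=X_r(s,f),\quad g=|z_s|,\quad a=1/g,\quad \mathbf T=az_s,\quad \mathbf N=\mathbf T^\perp,\quad n=z_s^\perp .
$$

Then $\mathbf N$ is the outer normal, $e\cdot n=1$ and $g\sim1$. Also $a=A(s,f,f_s)$, where $A(s,r,p)=|X_s+pX_r|^{-1}$ is smooth.

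The slope $f_s=-\mathbf N\cdot X_s/\mathbf N\cdot X_r$ is a smooth function of $(s,f,\mathbf T)$. Hence

$$
\|f\|_{C^{1,\beta}}\lesssim1+\|\Omega[f]\|_{C^{1,\beta}},\qquad0<\beta<2. \tag{2.1}
$$

This is immediate for $\beta\le1$. For $\beta>1$, differentiate once and use (H1).

Let $G(x)=\frac1{2\alpha}|x|^{-2\alpha}$, so that $v=-\nabla^\perp G*\theta$. The stream function on the boundary is

$$
\Psi[f](s)=(G*\mathbf 1_{\Omega[f]})(z(s)).
$$

For $0<|y|\le1$ put

$$
\varpi(y)=y|y|^{-2\alpha},\qquad \delta_yf(s)=\frac{f(s+y)-f(s)}y,\qquad q^y[f](s)=\big(s,f(s),\delta_yf(s)\big).
$$

The map $q^y[f]$ takes values in the convex set

$$
\mathcal U^y=\{(s,r,p)\in\mathbb R^3:\ |r|\le r_0,\ |r+yp|\le r_0,\ |p|\le M\}.
$$

**Lemma 2.2.** *There are functions $F^y$, whose derivatives of each order are bounded on $\mathcal U^y$ uniformly in $y$, such that for all admissible $f$*

$$
\Psi[f]=\int_{-1}^1\varpi(y)\,F^y(q^y[f])\,dy. \tag{2.2}
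$$

*Moreover $|z(s+y)-z(s)|\sim|y|$ for $|y|\le1$.*

*Proof.* Let

$$
Z(y,s,r,p)=\frac{X(s+y,r+yp)-X(s,r)}y=\int_0^1(X_s+pX_r)(s+\tau y,r+\tau yp)\,d\tau .
$$

This function is smooth, also at $y=0$. It does not vanish for $|y|\le1$ and $(s,r,p)\in\mathcal U^y$, because $X$ is an embedding. By compactness $|Z|\sim1$, which gives the last assertion.

Fix $s$, put $r=f(s)$, and let $\Omega[r]$ be the domain corresponding to the constant function $r$. Since $X$ preserves area, the contribution of $\mathbf 1_{\Omega[f]}-\mathbf 1_{\Omega[r]}$ to $\Psi[f](s)$ is

$$
\int_{-1}^1\int_r^{f(s+y)}G\big(X(s+y,r_1)-X(s,r)\big)\,dr_1\,dy=\int_{-1}^1\varpi(y)\int_0^{\delta_yf(s)}G(Z(y,s,r,p))\,dp\,dy .
$$

Since $\operatorname{div}(xG)=(2-2\alpha)G$, the contribution of $\mathbf 1_{\Omega[r]}$ is

$$
\frac1{2-2\alpha}\int_{-1}^1\varpi(y)\,G(Z_0)\,Z_0\cdot X_s^\perp(s+y,r)\,dy,\qquad Z_0=Z(y,s,r,0).
$$

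Both have the required form. ∎

If $K\ge1+[f_s]_\alpha$, then for $|s-s'|\le1$,

$$
|\partial_sq^y[f]|\lesssim K|y|^{\alpha-1},\qquad|q^y[f](s)-q^y[f](s')|\lesssim K|s-s'|^\alpha. \tag{2.3}
$$

In particular $\Psi[f]\in C^1$, and

$$
\|\partial_s\Psi[f]\|_\infty\lesssim K\int_{-1}^1|y|^{-\alpha}dy\lesssim K. \tag{2.4}
$$

To justify identities we use the smooth kernels $G_\mu(x)=\frac1{2\alpha}(|x|^2+\mu^2)^{-\alpha}$. Put

$$
\psi_\mu=G_\mu*\mathbf 1_{\Omega[f]},\qquad v_\mu=-\nabla^\perp\psi_\mu,\qquad \Psi_\mu[f]=\psi_\mu\circ z .
$$

Then $\Psi_\mu[f]\to\Psi[f]$ uniformly as $\mu\to0$, and

$$
\nabla\psi_\mu(x)=-\int_{\mathbb T}G_\mu(x-z')\,n'\,ds',\qquad v_\mu(x)=-\int_{\mathbb T}G_\mu(x-z')\,g'\mathbf T'\,ds',\qquad v_\mu(z)\cdot n=-\partial_s\Psi_\mu[f]. \tag{2.5}
$$

**Lemma 2.3.** *Let $f$ be admissible, let $\varphi$ be smooth, and put $P_\varphi(x)=\int_{\Omega[f]}H_\varphi(x,x')\,dx'$.*

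*(a) We have $\displaystyle\frac12\iint_{\Omega[f]\times\Omega[f]}H_\varphi=\int_{\mathbb T}\Psi[f]\,\partial_s(\varphi\circ z)\,ds$.*

*(b) Suppose that $f$ is smooth and $\varphi\circ z=0$, and write $\nabla\varphi(z)=\lambda n$. Then $P_\varphi(z)=-\lambda\,\partial_s\Psi[f]$.*

*Proof.* Replace $H_\varphi$ by $H^\mu_\varphi=-\nabla^\perp G_\mu(x-x')\cdot(\nabla\varphi(x)-\nabla\varphi(x'))$. The corresponding functions $P^\mu_\varphi$ converge to $P_\varphi$ locally uniformly.

By oddness of the kernel, the divergence theorem and (2.5),

$$
\frac12\iint H^\mu_\varphi=\int_{\Omega[f]}v_\mu\cdot\nabla\varphi=-\int_{\mathbb T}\varphi(z)\,\partial_s\Psi_\mu[f]\,ds .
$$

Integrating by parts and letting $\mu\to0$ gives (a).

In (b) we have $\int_{\Omega[f]}\nabla^\perp G_\mu(x-x')\cdot\nabla\varphi(x')\,dx'=0$, since $\varphi$ vanishes on the boundary. Hence $P_\varphi^\mu(z)=v_\mu(z)\cdot\nabla\varphi(z)=-\lambda\,\partial_s\Psi_\mu[f]$. Pass to the limit in distributions on $\mathbb T$. ∎

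Now let $\Omega_t$ be a patch solution, and choose the chart for $\Omega_{t_0}$. On a compact interval $I$ that is a neighbourhood of $t_0$ in $[0,T]$, we have $\Omega_t=\Omega[\bar f(t)]$ with $\bar f\in C(I;C^1)$ admissible.

Use in (1.2) the test function $\varphi(X(s,r))=\zeta(s)\chi(r)$, where $\chi\in C_c^\infty(-2r_0,2r_0)$ equals $1$ on $[-r_0,r_0]$. Then $\int_{\Omega_t}\varphi=\int\zeta\bar f\,ds+\text{const}$. Lemma 2.3(a) gives

$$
\bar f_t=-\partial_s\Psi[\bar f]\quad\text{in distributions}. \tag{2.6}
$$

## 3. Mollification

Fix an even function $\eta\in C_c^\infty(-1,1)$ with $\eta\ge0$ and $\int\eta=1$. For $0<\varepsilon\le1$, let $J$ be convolution in $s$ with $\varepsilon^{-1}\eta(\cdot/\varepsilon)$. Put

$$
\ell=1+\log(1/\varepsilon),\qquad y_\varepsilon=\max(|y|,\varepsilon).
$$

No implicit constant below depends on $\varepsilon$. We will repeatedly use

$$
\int_{-1}^1|y|^{1-2\alpha}\,y_\varepsilon^{2\alpha-2}\,dy\lesssim\ell. \tag{3.1}
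$$

**Lemma 3.1.** *Let $\bar f\in C(I;C^1)$ be an admissible solution of (2.6), and let $K(t)\ge1+[\bar f_s(t)]_\alpha$. Then $f=J\bar f$ is admissible, belongs to $C^1(I;C^\infty)$, and satisfies $|f-\bar f|\le M\varepsilon$. Moreover*

$$
f_t=-\partial_s\Psi[f]+R,\qquad\|R\|_\infty\lesssim K^2\varepsilon\ell,\qquad\|R_s\|_\infty\lesssim K^2\ell. \tag{3.2}
$$

*Proof.* Admissibility and the bound on $f-\bar f$ are clear. The time regularity follows from $f_t=-\partial_sJ\Psi[\bar f]$.

Write $q=q^y[\bar f]$. Since $\eta$ is even, $q^y[f]=Jq$. Hence

$$
R=\int_{-1}^1\varpi(y)\,\partial_s\big[F^y(Jq)-JF^y(q)\big]\,dy .
$$

Fix $y$ and $s_0$. By (2.3),

$$
|q(s)-q(s_0)|\lesssim m:=K\varepsilon\,y_\varepsilon^{\alpha-1}\qquad\text{for }|s-s_0|\le\varepsilon .
$$

The bracket does not change if we subtract an affine function from $F^y$. So we may assume that $F^y$ and $DF^y$ vanish at $q(s_0)$. Then $|F^y(q(s))|\lesssim m^2$ for $|s-s_0|\le\varepsilon$. At $s_0$ we also have $|DF^y(Jq)|\lesssim m$ and $|\partial_s^jJq|\lesssim m\varepsilon^{-j}$ for $j=1,2$. By the chain rule,

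$$
\big|\partial_s^j[F^y(Jq)-JF^y(q)](s_0)\big|\lesssim m^2\varepsilon^{-j}=K^2\varepsilon^{2-j}y_\varepsilon^{2\alpha-2},\qquad j=1,2 .
$$

Integrate in $y$ and use (3.1). ∎

## 4. Proof of Theorem A

### 4.1 The linearized energy

For smooth admissible $f$ and smooth $h$, let

$$
L_fh=\frac d{d\tau}\Big|_{\tau=0}\Psi[f+\tau h],\qquad Da[f]h=A_rh+A_ph_s ,
$$

where $A_r$ and $A_p$ are evaluated at $(s,f,f_s)$. The quantity $\int ah^2\,ds$ is the squared $L^2$ norm, with respect to arc length, of the normal displacement $ah$. Its derivative along the equation and its linearization is

$$
Q_f(h)=\int_{\mathbb T}\Big(h^2\,Da[f]\big(-\partial_s\Psi[f]\big)-2ah\,\partial_sL_fh\Big)\,ds .
$$

**Lemma 4.1.** *Let $f=J\bar f$, where $\bar f$ is admissible and $K\ge1+[\bar f_s]_\alpha$. Then $|Q_f(h)|\lesssim K^2\ell\,\|h\|_{L^2}^2$ for all smooth $h$.*

*Proof.* **Step 1: regularization.** Define $L_f^\mu$ and $Q_f^\mu$ by using $\Psi_\mu$ in place of $\Psi$, and put $W=e\cdot\nabla\psi_\mu(z)$. Varying both the evaluation point and the domain gives

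$$
L^\mu_fh=Wh+\int G_\mu(z-z')\,h'\,ds'=\int G_\mu(z-z')\,\big[h'-h\,e\cdot n'\big]\,ds'. \tag{4.1}
$$

The bracket is $O(|s-s'|)$ because $e\cdot n=1$. So (4.1) converges uniformly as $\mu\to0$. The same holds with $f+\tau h$ in place of $f$, uniformly for small $\tau$. The limit is therefore $L_fh$.

Since $Q_f^\mu(h)$ pairs derivatives of $\Psi_\mu[f]$ and $L_f^\mu h$ with fixed smooth functions, $Q_f^\mu(h)\to Q_f(h)$. It suffices to bound $Q_f^\mu(h)$ uniformly in $\mu$.

**Step 2: an exact identity.** Let a dot denote the variation in the direction $\dot f=-\partial_s\Psi_\mu[f]=v_\mu(z)\cdot n$. We have

$$
v_\mu(z)=\dot f\,e+Wz_s ,
$$

as one checks by taking scalar products with $n$ and with $e^\perp$. Thus $\dot z=\dot fe=v_\mu(z)-Wz_s$. With $\sigma=\mathbf T\cdot(\mathbf T\cdot\nabla)v_\mu(z)$ we obtain

$$
\dot g=\mathbf T\cdot\partial_s\dot z=g\sigma-(Wg)_s,\qquad\dot a=-a\sigma+aW_s-a_sW .
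$$

On the other hand, integration by parts gives

$$
-2\int ah\,(Wh)_s\,ds=\int(a_sW-aW_s)\,h^2\,ds .
$$

So all terms containing $W$ cancel in $Q_f^\mu(h)$. Using $az_s=\mathbf T$ and the oddness of $\nabla G_\mu$, we are left with

$$
Q_f^\mu(h)=-\int a\sigma h^2\,ds-\iint(\mathbf T-\mathbf T')\cdot\nabla G_\mu(z-z')\,hh'\,ds\,ds'. \tag{4.2}
$$

By (2.5) and the identity $\int\nabla G_\mu(z-z')\cdot\mathbf T'g'\,ds'=0$,

$$
\sigma=-\int\big(\mathbf T\cdot\nabla G_\mu(z-z')\big)(\mathbf T\cdot\mathbf T')\,g'\,ds'=\int\big(\mathbf N\cdot\nabla G_\mu(z-z')\big)(\mathbf N\cdot\mathbf T')\,g'\,ds'. \tag{4.3}
$$

**Step 3: kernel bounds.** Let $s'=s+y$ with $|y|\le1$. We have $[f_s]_\alpha\le K$ and $\|f_{ss}\|_\infty\lesssim K\varepsilon^{\alpha-1}$. So the oscillation of $\mathbf T$ between $s$ and $s'$ is $\lesssim\omega:=K|y|\,y_\varepsilon^{\alpha-1}$.

Write $z'-z=\int_s^{s'}g\mathbf T$. For any unit vector $\mathbf U$ we have $2(\mathbf T-\mathbf T')\cdot\mathbf U=|\mathbf T'-\mathbf U|^2-|\mathbf T-\mathbf U|^2$. Hence

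$$
|\mathbf N\cdot\mathbf T'|\lesssim\omega,\qquad|\mathbf N\cdot(z-z')|\lesssim|y|\,\omega,\qquad|(\mathbf T-\mathbf T')\cdot(z-z')|\lesssim|y|\,\omega^2 .
$$

Now $\nabla G_\mu(x)=-x(|x|^2+\mu^2)^{-1-\alpha}$. So the kernel in (4.2) and the last integrand in (4.3) are both

$$
\lesssim\omega^2|y|^{-1-2\alpha}=K^2|y|^{1-2\alpha}y_\varepsilon^{2\alpha-2}.
$$

The lemma follows from (3.1) and Young's inequality. ∎

### 4.2 The nonlinear remainder

**Lemma 4.2.** *Let $f_0,f_1$ be smooth and admissible, with weights $a_0,a_1$. Let $h=f_1-f_0$ and $K\ge1+[\partial_sf_0]_\alpha+[\partial_sf_1]_\alpha$. Then*

$$
\mathcal R:=\sum_{i=0,1}\int_{\mathbb T}a_ih\,\partial_s\big(\Psi[f_1]-\Psi[f_0]-L_{f_i}h\big)\,ds
$$

*satisfies $|\mathcal R|\lesssim K^2\|h\|_{L^2}^2$.*

*Proof.* **Step 1: the cubic terms cancel.** For fixed $y$ put

$$
k=(0,h,\delta_yh),\qquad q_\tau=q^y[f_0]+\tau k,\qquad\Theta(\tau)=\partial_s\big(DF^y(q_\tau)k\big),\qquad 0\le\tau\le1 .
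$$

By (2.2), $\mathcal R=\iint\varpi(y)\,h\,\Sigma\,dy\,ds$, where

$$
\begin{aligned}
\Sigma&=\sum_{i=0,1}a_i\Big(\int_0^1\Theta\,d\tau-\Theta(i)\Big)\\
&=(a_0+a_1)\Big(\int_0^1\Theta\,d\tau-\frac{\Theta(0)+\Theta(1)}2\Big)-\frac12(a_1-a_0)\big(\Theta(1)-\Theta(0)\big).
\end{aligned}
$$

We have $\partial_\tau^j\Theta=\partial_s\big(D^{j+1}F^y(q_\tau)[k,\dots,k]\big)$. Also $|k|\lesssim1$, and $|\partial_sk|+|\partial_sq_\tau|\lesssim K|y|^{\alpha-1}$ by (2.3). Therefore

$$
|\partial_\tau^j\Theta|\lesssim K|y|^{\alpha-1}|k|^j,\qquad j=1,2 .
$$

The first bracket in the second expression for $\Sigma$ is the error of the trapezoid rule, so it is bounded by $\sup|\partial_\tau^2\Theta|$. In addition $|a_1-a_0|\lesssim|h|+|h_s|$. Thus

$$
|\mathcal R|\lesssim K\int_{\mathbb T}\int_{-1}^1|y|^{-\alpha}\,|h|\,|k|\,\big(|k|+|h|+|h_s|\big)\,dy\,ds. \tag{4.4}
$$

**Step 2: a local length scale.** Define

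$$
\rho(s)=\max\Big\{\Big(\frac{|h(s)|}K\Big)^{\frac1{1+\alpha}},\ \Big(\frac{|h_s(s)|}{2K}\Big)^{\frac1\alpha}\Big\}.
$$

Note that $\rho\lesssim1$. We claim that

$$
K^2\int_{\mathbb T}\rho^{2+2\alpha}\,ds\lesssim\|h\|_{L^2}^2. \tag{4.5}
$$

Suppose $\lambda=(|h_s(s)|/2K)^{1/\alpha}$ is positive. Since $[h_s]_\alpha\le K$, on $[s-\lambda,s+\lambda]$ the function $h_s$ has constant sign and modulus at least $K\lambda^\alpha$. So the mean of $|h|$ over this interval is at least $K\lambda^{1+\alpha}/2$. It follows that $K\rho^{1+\alpha}\le2\mathcal Mh$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Its boundedness on $L^2(\mathbb T)$ gives (4.5).

**Step 3: conclusion.** Let $\bar\rho=\max(\rho(s),\rho(s+y))$. At the point $s$ we have $|h|\le K\bar\rho^{1+\alpha}$ and $|h|+|h_s|\lesssim K\bar\rho^\alpha$.

If $|y|\le\bar\rho$, then $|\delta_yh|\le|h_s|+K|y|^\alpha\lesssim K\bar\rho^\alpha$. If $|y|>\bar\rho$, then $|k|\le3K\bar\rho^{1+\alpha}/|y|$. In both cases

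$$
|k|\lesssim K\bar\rho^\alpha\min(1,\bar\rho/|y|).
$$

So the integrand in (4.4) is $\lesssim K^3\,\Xi(\bar\rho,y)$, where

$$
\Xi(\rho,y)=\rho^{1+3\alpha}|y|^{-\alpha}\min(1,\rho/|y|).
$$

Clearly $\Xi(\bar\rho,y)\le\Xi(\rho(s),y)+\Xi(\rho(s+y),y)$. Since $0<\alpha<1$, we have $\int_{\mathbb R}\Xi(\rho,y)\,dy=C_\alpha\rho^{2+2\alpha}$. By translation invariance in $s$ and (4.5),

$$
|\mathcal R|\lesssim K^4\int\rho^{2+2\alpha}\,ds\lesssim K^2\|h\|^2_{L^2}.\qquad∎
$$

### 4.3 End of the proof

By continuity in time, it suffices to show that if the two solutions agree at a time $t_0<T$, then they agree on some interval $[t_0,t_1]$ with $t_1>t_0$.

Use the chart of their common domain at time $t_0$. Near $t_0$ they are given by admissible solutions $\bar f_0,\bar f_1$ of (2.6). By (2.1), the function

$$
K=1+[\partial_s\bar f_0]_\alpha+[\partial_s\bar f_1]_\alpha
$$

is square integrable in time. Let $f_i=J\bar f_i$, with errors $R_i$ as in (3.2). Put $h=f_1-f_0$ and

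$$
E(t)=\int_{\mathbb T}(a_0+a_1)\,h^2\,ds\sim\|h\|_{L^2}^2 .
$$

Then $E(t_0)=0$, and

$$
\frac{dE}{dt}=Q_{f_0}(h)+Q_{f_1}(h)-2\mathcal R+\sum_{i=0,1}\int h^2\,Da[f_i]R_i\,ds+2\int(a_0+a_1)\,h\,(R_1-R_0)\,ds .
$$

Lemmas 3.1, 4.1 and 4.2 give, for almost every $t$,

$$
\frac{dE}{dt}\le CK^2\ell\,(E+\varepsilon^2).
$$

Choose $t_1>t_0$, independent of $\varepsilon$, with $C\int_{t_0}^{t_1}K^2\,dt\le1$. By Gronwall's inequality, $E\le\varepsilon^2\exp(\ell)\lesssim\varepsilon$ on $[t_0,t_1]$. Letting $\varepsilon\to0$ gives $\bar f_0=\bar f_1$ on this interval. This proves Theorem A. ∎

## 5. Proof of Theorem B

Cover $[0,T]$ by finitely many compact intervals $I$ on each of which $\Omega_t=\Omega[\bar f(t)]$ in a fixed chart. We work on one of them. Put

$$
\Lambda=1+\|\bar f\|_{C^{1,2\alpha}},\qquad K=1+[\bar f_s]_\alpha,\qquad\gamma=\max(2\alpha-1,0)<1 .
$$

By (2.1), $\Lambda\in L^1(I)$. By (H1), $K^2\lesssim\Lambda$.

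Let $f=J\bar f$. The symbols $z,a,n,\dots$ now refer to $f$. The set $\bar f(I)$ is compact in $C^1$, so the functions $f_s(\cdot,t)$ have a modulus of continuity independent of $t$ and $\varepsilon$. Constants in this section may also depend on this modulus and on $\kappa$.

Near the boundary we use the coordinates $x=X(s,f(s,t)+u)$. They preserve area and are uniformly bi-Lipschitz. Put

$$
d(x)=\min\big(1,\operatorname{dist}(x,\partial\Omega[f])\big),\qquad\varrho=|x-x'| .
$$

For a fixed $\delta<\min(r_0,1)$ let $\mathcal C=\{|u|<\delta\}$. We have $d\sim|u|$ in $\mathcal C$ and $d\sim1$ outside $\mathcal C$.

### 5.1 The weight

**Lemma 5.1.** *There are $\delta>0$, independent of $\varepsilon$, and a function $\phi$, smooth in $x$ and $C^1$ in $t\in I$, with the following properties.*

*(i) $\phi<0$ in $\Omega[f]$, $\phi>0$ outside its closure, and $|\phi|\sim d$. Outside $\mathcal C$ we have $|\phi|=1$ and $\phi_t=0$. Also $\|\phi\|_{C^1}\lesssim1$ and $\|\phi\|_{C^2}\lesssim\varepsilon^{-1}$.*

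*(ii) For $x=X(s,f+u)\in\mathcal C$,*

$$
|\phi_t(x)-\phi_t(z(s))|\lesssim\Lambda\ell\,|u| .
$$

*(iii) For all $x\ne x'$,*

$$
|H_\phi(x,x')|\lesssim\Lambda\varrho^{-1}\big(1+d(x)/\varrho\big)^\gamma .
$$

*For $x=X(s,f+u)\in\mathcal C$ and $x'\in\Omega[f]$,*

$$
|\partial_uH_\phi(x,x')|\lesssim\Lambda\varrho^{-2}\big(1+d(x)/\varrho\big)^\gamma .
$$

*Proof.* We will choose a smooth function $\Phi^0(s,u,t)$ with $\Phi^0/u\sim1$ for $|u|\le\delta$. Let $\chi\in C_c^\infty(-\delta,\delta)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Set

$$
\Phi=\chi(u)\Phi^0+(1-\chi(u))\operatorname{sgn}u,\qquad\phi(X(s,r),t)=\Phi(s,r-f(s,t),t),
$$

and extend $\phi$ by $\pm1$. Then all of (i) holds, except possibly the two norm bounds.

**Case $\alpha\le\frac12$.** Take $\Phi^0=u$. Regarding $s$ and $r$ as functions of $x$,

$$
\nabla\phi=\Phi_u(u)\,(\nabla r-f_s\nabla s),\qquad\phi_t=-\Phi_u(u)f_t .
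$$

The norm bounds in (i) follow, since $\|f_{ss}\|_\infty\lesssim\varepsilon^{-1}$. By (2.4), $|f_t|=|J\partial_s\Psi[\bar f]|\lesssim K\lesssim\Lambda$, which gives (ii).

We also have $[\nabla\phi]_{2\alpha}\lesssim\Lambda$ and $|\partial_u\nabla\phi|\lesssim1$. Hence $|H_\phi|\lesssim\Lambda\varrho^{-1}$ and $|\partial_uH_\phi|\lesssim\Lambda\varrho^{-2}+\varrho^{-1-2\alpha}$. For $x\in\mathcal C$ and $x'\in\Omega[f]$ we have $\varrho\lesssim1$, so (iii) follows.

**Case $\alpha>\frac12$.** The kernel $H_\varphi$ vanishes for $\varphi=|x|^2$. We exploit this by making $\nabla^2\phi$ a multiple of the identity at every boundary point.

*Step 1: the second-order jet.* Let $\phi_0=r-f(s)$ and $\phi_1=a(s)\phi_0$, regarded as functions of $x$. On the boundary, $\nabla\phi_0=n$ and $\nabla\phi_1=\mathbf N$. Differentiating the last identity along the curve gives $\nabla^2\phi_1[\mathbf T,\mathbf N]=0$. Define

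$$
b=a^2\big(\nabla^2\phi_1[\mathbf T,\mathbf T]-\nabla^2\phi_1[\mathbf N,\mathbf N]\big)(z).
$$

On the boundary, the Hessian of $\frac12b(s)\phi_0^2$ is $ba^{-2}\,\mathbf N\otimes\mathbf N$. Consequently,

$$
\Phi^0=au+\tfrac12bu^2+O(u^3)\quad\Longrightarrow\quad\nabla^2\phi\in\mathbb R\,\mathrm{Id}\ \text{ on }\partial\Omega[f]. \tag{5.1}
$$

Let $\jmath=(s,f,f_s)$. On the boundary,

$$
\nabla^2\phi_1=a\,(\nabla^2r-f_s\nabla^2s-f_{ss}\nabla s\otimes\nabla s)+a_s\,(\nabla s\otimes n+n\otimes\nabla s).
$$

So $b=b_0(\jmath)+b_1(\jmath)f_{ss}$, where $b_0,b_1$ are smooth functions of $(s,r,p)$ depending only on the chart. Put $B_1=\int_0^pb_1\,dp$ and $B_0=b_0-\partial_sB_1-p\,\partial_rB_1$. Then

$$
b=\partial_s[B_1(\jmath)]+B_0(\jmath).
$$

*Step 2: extension.* For $\zeta\in C_c^\infty(-1,1)$ and a smooth function $U$ on $\mathbb T$, let

$$
S_\zeta U(s,u)=u\int\zeta(\xi)\,U(s+u\xi)\,d\xi .
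$$

Integration by parts in $\xi$ gives $uS_\zeta(U_s)=-S_{\zeta_\xi}U$ and

$$
\nabla_{s,u}S_\zeta U=-\int(1,\xi)\,\zeta_\xi(\xi)\,U(s+u\xi)\,d\xi .
$$

So on $|u|\le1$ the operator $S_\zeta$ maps $C^0\to C^1$, $C^1\to C^2$ and $C^{1,\gamma}\to C^{2,\gamma}$ boundedly. Define

$$
\Phi^0=S_\eta a+\frac u2S_\eta b=S_\eta A(\jmath)-\frac12S_{\eta_\xi}B_1(\jmath)+\frac u2S_\eta B_0(\jmath). \tag{5.2}
$$

Since $\eta$ is even, the first expression has the expansion required in (5.1). By the second expression, $\int\eta_\xi=0$, and the equicontinuity of $\jmath$, we have $\Phi^0/u\to a$ as $u\to0$, uniformly in $s$, $t$ and $\varepsilon$. Fix $\delta$ so that $\Phi^0/u\sim1$ for $|u|\le\delta$.

By (5.2) and (H2),

$$
\|\Phi\|_{C^1}\lesssim1,\qquad\|\Phi\|_{C^2}\lesssim\varepsilon^{-1},\qquad\|\Phi\|_{C^{2,\gamma}}\lesssim\Lambda .
$$

The function $f$ obeys the same three bounds. By (H3), so does $\phi$. This proves (i).

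*Step 3: proof of (iii).* Fix $x$. If $d(x)<1$, choose $c_0$ so that $\nabla^2\phi=c_0\,\mathrm{Id}$ at a boundary point nearest to $x$. Otherwise take $c_0=0$.

The function $\tilde\phi=\phi-c_0|\cdot|^2/2$ satisfies $H_{\tilde\phi}=H_\phi$. On the segment $[x,x']$ we have $|\nabla^2\tilde\phi|\lesssim\Lambda(d(x)+\varrho)^\gamma$. Therefore

$$
|H_\phi|+\varrho\,|\nabla_xH_\phi|\lesssim\Lambda\varrho^{-2\alpha}(d(x)+\varrho)^\gamma .
$$

This is (iii), because $\gamma=2\alpha-1$.

*Step 4: proof of (ii).* Put $\Lambda_1=\Lambda^{1/(2\alpha)}$. By (H1), $\|\bar f\|_{C^2}+\|\Phi\|_{C^2}\lesssim\Lambda_1$. From (2.2),

$$
\|f_t\|_\infty\le\|\partial_s\Psi[\bar f]\|_\infty\lesssim\int_{-1}^1|y|^{1-2\alpha}\min(\Lambda_1,|y|^{-1})\,dy\lesssim\Lambda_1^{2\alpha-1}.
$$

For the mollified function, $q=q^y[f]$ satisfies $|q_s|\lesssim Ky_\varepsilon^{\alpha-1}$ and $|q_{ss}|\lesssim\Lambda y_\varepsilon^{\gamma-1}$. Hence $|\partial_s^2F^y(q)|\lesssim\Lambda y_\varepsilon^{2\alpha-2}$. By (3.1) and (3.2),

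$$
\|f_{ts}\|_\infty\le\|\partial_s^2\Psi[f]\|_\infty+\|R_s\|_\infty\lesssim\Lambda\ell .
$$

Now $\phi_t=\Phi_t-\Phi_uf_t$. By (5.2), $|\Phi_t|\lesssim|u|\,\|f_t\|_{C^1}\lesssim\Lambda\ell|u|$. Finally,

$$
|\Phi_u(s,u)-\Phi_u(s,0)|\,|f_t|\lesssim\Lambda_1|u|\,\Lambda_1^{2\alpha-1}=\Lambda|u| .
$$

This proves (ii). ∎

### 5.2 The relative energy

Let $w=\theta-\mathbf 1_{\Omega[f]}$. Since $0\le\theta\le1$, we have $|w|\le1$, with $w\le0$ in $\Omega[f]$ and $w\ge0$ outside. Hence

$$
E(t):=\int w\phi\,dx=\int|w|\,|\phi|\,dx\sim\int|w|\,d\,dx .
$$

Conservation of mass gives $\|\theta\|_{L^1}\lesssim1$. So $\|w\|_{L^1}\lesssim1$ and $E\lesssim1$.

Let $m(s)=\int_{-\delta}^\delta|w(X(s,f+u))|\,du$. For every $u_0>0$ we have $m\le2u_0+u_0^{-1}\int_{-\delta}^\delta|w||u|\,du$. Optimizing in $u_0$ gives $m^2\le8\int_{-\delta}^\delta|w||u|\,du$. Therefore

$$
\|m\|_{L^2(\mathbb T)}^2\lesssim E,\qquad\|w\|_{L^1(\mathbb R^2\setminus\mathcal C)}\le E,\qquad\|w\|_{L^1}\lesssim E^{1/2}. \tag{5.3}
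$$

The weight $\phi$ vanishes on the moving boundary. So $\frac d{dt}\int_{\Omega[f]}\phi=\int_{\Omega[f]}\phi_t$, and $\iint_{\Omega[f]\times\Omega[f]}H_\phi=0$ by Lemma 2.3(a).

Use $\phi$ as a test function in (1.2) and expand $\theta=\mathbf 1_{\Omega[f]}+w$. We find that $E$ is absolutely continuous, with

$$
\frac{dE}{dt}=\int w\,(\phi_t+P_\phi)\,dx+\frac12\iint H_\phi\,ww'\,dx\,dx'-\nu\int\theta\,(-\Delta)^\kappa\phi\,dx. \tag{5.4}
$$

The last term is bounded in modulus by $C\nu\|\phi\|_{C^2}\lesssim\nu/\varepsilon$. We estimate the other two.

**The linear term.** We claim that

$$
|\phi_t+P_\phi|\lesssim\Lambda\ell\,(d+\varepsilon)\quad\text{on }\mathbb R^2. \tag{5.5}
$$

Outside $\mathcal C$ we have $\phi_t=0$ and $d\sim1$, while $|P_\phi|\lesssim\Lambda$ by (iii). So (5.5) holds there.

On the boundary write $\nabla\phi(z)=\lambda n$, with $|\lambda|\lesssim1$. Differentiating $\phi(z,t)=0$ in time gives $\phi_t(z)=-\lambda f_t$. By Lemma 2.3(b) and (3.2),

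$$
|(\phi_t+P_\phi)(z)|=|\lambda R|\lesssim\Lambda\ell\varepsilon. \tag{5.6}
$$

Now let $x=X(s,f+u)\in\mathcal C$ and $z=z(s)$. Let $B$ be the ball with centre $z$ and radius $2|u|\sup|X_r|$. By the first bound in (iii) and $\gamma<1$,

$$
\int_B\big(|H_\phi(x,x')|+|H_\phi(z,x')|\big)\,dx'\lesssim\Lambda|u| .
$$

If $x'\in\Omega[f]\setminus B$, every point of the coordinate arc from $z$ to $x$ is at distance at least $|z-x'|/2\gtrsim|u|$ from $x'$. The second bound in (iii) then gives

$$
|H_\phi(x,x')-H_\phi(z,x')|\lesssim\Lambda|u|\,|z-x'|^{-2}.
$$

Integrating over the bounded set $\Omega[f]$, we get

$$
|P_\phi(x)-P_\phi(z)|\lesssim\Lambda|u|\big(1+\log(1/|u|)\big)\le\Lambda\ell\,(|u|+\varepsilon).
$$

Together with (5.6) and (ii), this proves (5.5). By (5.3),

$$
\Big|\int w\,(\phi_t+P_\phi)\,dx\Big|\lesssim\Lambda\ell\,(E+\varepsilon E^{1/2})\lesssim\Lambda\ell\,(E+\varepsilon^2). \tag{5.7}
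$$

**The quadratic term.** By (iii),

$$
|H_\phi|\lesssim\Lambda\varrho^{-1}+\Lambda\,d(x)^\gamma\varrho^{-1-\gamma}\,\mathbf 1_{\{\varrho\le d(x)\}} .
$$

The integral in $x'$ of the second summand is $\lesssim\Lambda d(x)$. Since $|w'|\le1$, this summand contributes $\lesssim\Lambda E$.

We split $\iint\varrho^{-1}|w||w'|$ into three parts.

* The pairs with $\varrho\le\varepsilon$ contribute $\lesssim\varepsilon\|w\|_{L^1}\lesssim E+\varepsilon^2$.
* The pairs with at least one point outside $\mathcal C$ contribute $\lesssim E$. This follows from (5.3) and $\sup_x\int\varrho^{-1}|w'|\,dx'\lesssim1$.
* For the remaining pairs, $\varrho\gtrsim\operatorname{dist}_{\mathbb T}(s,s')+\varepsilon$. By Young's inequality and (5.3), they contribute at most a constant times
$$
\iint_{\mathbb T^2}\frac{m(s)m(s')}{\operatorname{dist}_{\mathbb T}(s,s')+\varepsilon}\,ds\,ds'\lesssim\ell\,\|m\|_{L^2}^2\lesssim\ell E .
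$$

Combining these bounds with (5.4) and (5.7), we obtain

$$
\frac{dE}{dt}\le C\Lambda\ell\,(E+\varepsilon^2)+C\nu/\varepsilon. \tag{5.8}
$$

### 5.3 End of the proof

Let $Y(t)=\|\theta(t)-\mathbf 1_{\Omega_t}\|_{L^1}$, so that $Y\lesssim1$. The symmetric difference of $\Omega_t$ and $\Omega[f]$ has area $\lesssim\varepsilon$, and $d\lesssim\varepsilon$ on it. With (5.3) this gives

$$
E\lesssim Y+\varepsilon^2,\qquad Y^2\lesssim E+\varepsilon^2 .
$$

Divide $I$ into finitely many intervals $[t_1,t_2]$ on which $C\int_{t_1}^{t_2}\Lambda\,dt\le1$. This division does not depend on $\varepsilon$, $\nu$ or $\theta$. On such an interval the Gronwall factor in (5.8) is at most $\exp(\ell)\lesssim\varepsilon^{-1}$. Hence

$$
Y(t)^2\lesssim\frac{Y(t_1)}\varepsilon+\varepsilon+\frac\nu{\varepsilon^2},\qquad t\in[t_1,t_2],\quad0<\varepsilon\le1 .
$$

Take $\varepsilon=\min\{1,(Y(t_1)+\nu)^{1/3}\}$, or let $\varepsilon\to0$ if $Y(t_1)+\nu=0$. We get

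$$
Y(t)+\nu\lesssim(Y(t_1)+\nu)^{1/6},\qquad t\in[t_1,t_2].
$$

Iterating over the finitely many intervals that cover $[0,T]$ proves Theorem B. ∎

## 6. Continuity of the boundary in the earlier classes

The definitions in [L] and [CS] impose uniform bounds on the boundary rather than continuity in $C^1$. Case (a) below covers the solutions of [L], and case (b) covers those of [CS].

**Proposition 6.1.** *Let $\mathbf 1_{\Omega_t}$ be a weak solution with $\nu=0$, where each $\Omega_t$ is a bounded Jordan domain. Let $\beta>0$, and assume one of the following.*

*(a) $\alpha<\frac12$ and $\sup_t\|\Omega_t\|_{C^{1,\beta}}<\infty$.*

*(b) The boundaries have parametrizations $\Gamma_t$ that are bounded in $C^{1,\beta}(\mathbb T)$ and satisfy $|\Gamma_t(s)-\Gamma_t(s')|\ge c_1\operatorname{dist}_{\mathbb T}(s,s')$ for a fixed $c_1>0$.*

*Then $\Omega_t$ is a patch solution in the sense of Section 1.2.*

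*Proof.* Fix $t_0$.

(b) If $t_j\to t_0$, a subsequence of $\Gamma_{t_j}$ converges in $C^1$ to an embedding. By weak continuity, the domain enclosed by the limit is $\Omega_{t_0}$. Since the sequence was arbitrary, the $C^1$ distance between $\partial\Omega_t$ and $\partial\Omega_{t_0}$, modulo reparametrization, tends to zero as $t\to t_0$.

(a) Since $\alpha<\frac12$, the velocity is bounded, say $|v|\le V_0$. Both $\mathbf 1_{\Omega_t}$ and $1-\mathbf 1_{\Omega_t}$ are nonnegative solutions of the continuity equation with velocity $v$.

Suppose one of them vanishes on a ball $B(x_0,R_0)$ at time $t_0$. Test its equation with $\zeta(|x-x_0|+V_0|t-t_0|)$, where $\zeta(\xi)=\max(R_0-\xi,0)$. Lipschitz test functions are allowed because $v$ is bounded. This shows that the same function vanishes on $B(x_0,R_0-V_0|t-t_0|)$ at time $t$. Hence $\partial\Omega_t$ lies within distance $V_0|t-t_0|$ of $\partial\Omega_{t_0}$.

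Let $t_j\to t_0$, and take arc-length parametrizations of $\partial\Omega_{t_j}$ with arbitrary base points. A subsequence converges in $C^1_{\rm loc}(\mathbb R)$ to a unit-speed curve contained in $\partial\Omega_{t_0}$. So, as $t\to t_0$, the tangent lines of $\partial\Omega_t$ become uniformly close to those of $\partial\Omega_{t_0}$ at nearby points.

In the chart of Lemma 2.1, the projection $s:\partial\Omega_t\to\mathbb T$ is therefore a covering map for $t$ near $t_0$. Its sheets are strictly ordered by $r$, because the curve is simple. Since the curve is connected, there is only one sheet. Thus $\partial\Omega_t$ is the graph of a function $\bar f(t)$. The convergence of points and tangent lines says exactly that $\bar f(t)\to\bar f(t_0)$ in $C^1$. ∎
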